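\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Rigid equilibria with default beyond Cobb-Douglas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Como, Fagnani, Luciano, Milazzo and Scarsini showed that a Cobb-Douglas production network with rigid orders, proportional rationing and defaultable debt has exactly one equilibrium. We determine how far this theorem extends to other technologies.

Existence holds for arbitrary concave constant-returns technologies and preferences, under a nonlinear form of their spectral condition. Uniqueness holds if the sectors lying on cycles are Cobb-Douglas, whereas any other technology, used by one sector alone, can generate several equilibria.

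When a CES bundle of materials with elasticity $\sigma\neq1$ has cost share $\alpha$, we find the exact set of pairs $(\alpha,\sigma)$ for which the equilibrium is unique on every network and for all shocks. The largest admissible share is $\sqrt2-1$ without debt and $\sqrt{10}-3$ with debt.
\end{abstract}

\section{Introduction}
Firms order inputs before they know how much their suppliers will deliver, and they borrow to pay for them. When a disruption occurs, deliveries are rationed and some loans are not repaid. Como et al.\ \cite{CFLMS} built a general equilibrium model of this situation. Their main theorem states that a rigid Walrasian equilibrium exists and is unique, whatever the network, the shocks, the information and the leverage, and it gives the equilibrium in closed form.

That theorem assumes Cobb-Douglas technologies and preferences. Under this assumption, the fraction of an order that is delivered does not depend on anybody's decisions, and neither do spending shares. In particular, no firm shifts its spending away from an unreliable supplier. With other technologies, orders depend on the reliability of suppliers, reliability depends on the suppliers' own orders, and the cost of debt depends on both.

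This paper studies the resulting fixed-point problem. We first prove existence for all concave constant-returns technologies satisfying one condition, which for Cobb-Douglas economies is precisely the one in \cite{CFLMS} (Theorem \ref{th:ex}). We also treat CES technologies in which labor and materials are complements. There, output can collapse after a finite shock, and we give a necessary and sufficient condition for existence when the shock has a best realization (Theorem \ref{th:ces}).

We then show that uniqueness needs the Cobb-Douglas form only along cycles, and that no other technology guarantees it in every environment (Theorem \ref{th:cd}). Our main result makes this quantitative for a CES bundle of materials. Theorem \ref{th:main} gives the exact range of material shares and elasticities in which the conclusion of \cite{CFLMS} holds for all networks and shocks, both without and with debt. The second range is strictly smaller, even if only small leverage is allowed.

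Section \ref{sec:lit} discusses earlier work and Section \ref{sec:model} presents the model. Section \ref{sec:eq} deals with existence, Sections \ref{sec:cd} and \ref{sec:main} with uniqueness. Section \ref{sec:ex} gives two examples and Section \ref{sec:end} concludes. All proofs are in the Appendix.

\section{Related literature}\label{sec:lit}
Three groups of papers are relevant: those on frictionless networks, those on decisions taken before shocks, and those on rationing.

The first group goes back to Long and Plosser \cite{LP} and Acemoglu et al.\ \cite{ACOT}; see Carvalho and Tahbaz-Salehi \cite{CT} for CES versions. With constant returns and one primary factor, uniqueness of prices follows from the non-substitution theorem and does not rest on functional forms; see Acemoglu and Azar \cite{AA} and the survey of Toda and Walsh \cite{TW}. We find that this property is lost under rigidity.

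In the second group, Pellet and Tahbaz-Salehi \cite{PT} study rigid input quantities, and Kopytov et al.\ \cite{KMNT} study the choice of suppliers under uncertainty. Neither model has default. The closest work is \cite{CFLMS}. We take from it the model, the normalized shocks $\tau_k$ and $\eps_k$, the equation for the cost of debt and the discounted centrality. We are not aware of any previous result on that model for other technologies.

In the third group, selecting the greatest clearing vector under proportional rationing is due to Eisenberg and Noe \cite{EN}. Sanabria \cite{San} and Bhattathiripad and Veetil \cite{BV} study related clearing problems in supply networks, with capacities and with trade restrictions respectively. Our comparison principle for delivery rates is a standard concavity argument, as in Kennan \cite{Ken}. The multiplicity that we find is of a different kind from multiplicity of clearing vectors: it occurs although every profile of orders has exactly one positive clearing vector.

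\section{Economic model}\label{sec:model}
There is a set $\V=\{1,\dots,n\}$ of sectors. The index $0$ denotes labor, which is in unit supply, and $\V_0=\V\cup\{0\}$. The log-productivity shock is a random vector $\eta\in\R_-^\V$. Decisions and prices are measurable functions of a public signal $\varphi(\eta)$. \emph{Throughout, $\E$ denotes expectation conditional on the signal.} For a vector $x$ indexed by $\V$ we put $x_0=1$, and $\circ$ denotes the entrywise product.

\subsection{Sectors}
A \emph{technology} is a non-negative, continuous, concave function on a non-negative orthant that is homogeneous of degree one and not identically zero. It is therefore non-decreasing, and positive at positive vectors. Sector $k$ has a technology $F_k$ on $\R_+^{\V_0}$. The network has a link $j\to k$ if $F_k$ depends on good $j$. Self-loops count as cycles.

Sector $k$ chooses a technique $t_k\in\R_+^{\V_0}$ with $F_k(t_k)=1$ and a maximal output $y_k^0\ge0$. It hires $l_k=y^0_kt_{0k}$ and orders $z^0_{jk}=y^0_kt_{jk}$. Rationing is proportional: each buyer of good $k$ receives, and pays for, a fraction $x_k(\eta)$ of its order. The vector $x(\eta)$ is the greatest solution in $[0,1]^\V$ of
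\begin{equation}\label{fill}
x_k=e^{\eta_k}F_k(t_k\circ x),\qquad k\in\V .
\end{equation}
It is obtained by iterating from $\mathbf 1$, so it is measurable and non-decreasing in $\eta$, with $x(0)=\mathbf 1$. In \cite{CFLMS} it is written $e^{\rho_k}$.

Let $p_k$ be the price of good $k$ and $p_0=w$ the wage. Firms take prices and $x$ as given. An order $z\in\R_+^{\V_0}$ generates assets and liabilities
\[
\mc A_k=p_ke^{\eta_k}F_k(z\circ x),\qquad \mc L_k=\sum_{j\in\V_0}p_jx_jz_j .
\]
A fraction $\theta_k\in[0,1]$ of the liabilities is borrowed at rate $r_k\ge0$, and the profit is $\pi_k=\mc A_k-(1+r_k\theta_k)\mc L_k$.

\subsection{Banks}
Banks are paid after workers and suppliers. Their profit from sector $k$ is
\[
\mc I_k=\min\big\{(1+r_k)\theta_k\mc L_k,\ [\mc A_k-(1-\theta_k)\mc L_k]_+\big\}-\theta_k\mc L_k .
\]
We set $r_k=0$ when $\theta_k=0$.

\subsection{Representative household}
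The utility $U$ is a technology on $\R_+^\V$. The household orders $c^0$ and consumes $c^0\circ x$. Its income is $\mc E=w+\sum_k(\mc A_k-\mc L_k)$, evaluated at the sectors' orders, and its budget constraint is
\begin{equation}\label{budget}
\sum_{k\in\V}p_kc_k^0\,\E x_k\le\E\,\mc E .
\end{equation}

\subsection{Equilibrium definition}
\begin{definition}\label{def}
A \emph{rigid equilibrium} is a tuple $(t,y^0,c^0,r,p,w)$, with positive prices and wage and with $\E x_k>0$ for all $k$, such that:
\begin{enumerate}
\item[(i)] $t_k$ maximizes $\E\pi_k$ among all orders;
\item[(ii)] $c^0$ maximizes $\E U(c^0\circ x)$ subject to \eqref{budget};
\item[(iii)] $\E\mc I_k=0$ at the order $t_k$;
\item[(iv)] $y_j^0=\sum_kz^0_{jk}+c_j^0$ for all $j\in\V$, and $\sum_kl_k=1$.
\end{enumerate}
\end{definition}
By homogeneity, (i) and (iii) hold at the order $y_k^0t_k$ too. Stating them for $t_k$ also fixes the prices of idle sectors. Uniqueness is understood almost surely and up to the numeraire.

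Constraint \eqref{budget} is the one used in the proof of \cite[Theorem 1]{CFLMS}, whereas the definition given there imposes the budget state by state. By (iv), our equilibria meet the latter constraint with equality. They are therefore equilibria in that sense as well, and our existence and multiplicity results hold under both readings. Uniqueness requires \eqref{budget}, even in the Cobb-Douglas case (Section \ref{sec:budget}).

\section{Rigid equilibrium analysis}\label{sec:eq}
\subsection{Some auxiliary quantities}
Define
\begin{equation}\label{change}
q_k=\frac{w\,x_k}{p_k\E x_k},\qquad
a_{jk}=\frac{p_jt_{jk}\E x_j}{\sum_{i\in\V_0}p_it_{ik}\E x_i},\qquad
e^{\zeta_k}=1+r_k\theta_k .
\end{equation}
Thus $q_k$ is the random amount of good $k$ obtained per wage unit of expected spending. The vector $a_k$ of expected cost shares lies in the simplex $\Delta\subset\R_+^{\V_0}$, and $\zeta_k$ is the cost of debt. The normalized shocks to sector $k$ and to its suppliers are
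\[
\tau_k=q_k/\E q_k,\qquad \eps_k=\sum_{j\in\V_0}a_{jk}\tau_j .
\]
We call $(a,\zeta,q)$ a \emph{solution} if, for all $k$, we have $a_k\in\Delta$, $\zeta_k\ge0$, $\E q_k>0$, and:
\begin{enumerate}
\item[(E1)] for every $\eta\le0$, $q(\eta)$ is the greatest fixed point in $[0,q(0)]$ of the map $T$ with entries $T_k(q)=e^{\eta_k-\zeta_k}F_k(a_k\circ q)$;
\item[(E2)] $a_k$ maximizes $\tilde a\mapsto\E[e^{\eta_k}F_k(\tilde a\circ q)]$ on $\Delta$;
\item[(E3)] $\E\big[e^{\zeta_k}\min\{\tau_k,\eps_k\}-(1-\theta_k)\eps_k\big]_+=\theta_k$.
\end{enumerate}
In (E3) and below, the positive part is taken inside the expectation.

\subsection{Rigid equilibrium characterization and existence}
\begin{proposition}\label{pr:red}
Equation \eqref{change} is a bijection between the triples $(t,r,p/w)$ satisfying (i) and (iii) of Definition \ref{def} and the solutions.

Suppose that, at a solution, $\hat a=(a_{jk})_{j,k\in\V}$ has spectral radius less than one. Let $\gamma$ maximize $\E U(\gamma\circ q)$ over probability vectors, and put
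\[
v=\psi^{-1}\big(I-\hat a\,\mathrm{diag}(e^{-\zeta})\big)^{-1}\gamma,
\]
where $\psi>0$ is fixed by $\sum_kv_ka_{0k}e^{-\zeta_k}=1$. As $\gamma$ ranges over the maximizers, the equilibria associated with the solution are exactly
\begin{gather*}
y_k^0=v_kq_k(0),\qquad z^0_{jk}=v_ka_{jk}e^{-\zeta_k}q_j(0),\qquad l_k=v_ka_{0k}e^{-\zeta_k},\\
c_k^0=\gamma_kq_k(0)/\psi,\qquad p_k/w=1/\E q_k,\qquad r_k\theta_k=e^{\zeta_k}-1 .
\end{gather*}
Actual profits are $\pi_k=wv_k(\tau_k-\eps_k)$.
\end{proposition}
Hence the structure found in \cite{CFLMS} survives, including the default criterion $\tau_k<\eps_k$. The difference is that the input-output matrix is now endogenous.

\begin{assumption}\label{as}
There are $d\in(0,1)^\V$ and $\kappa>1$ such that $F_k(z\circ d)\ge\kappa\,d_kF_k(z)$ for all $k\in\V$ and $z\in\R_+^{\V_0}$.
\end{assumption}
In words, there is one pattern of delivery shortfalls that every sector partly absorbs. For Cobb-Douglas technologies with exponents $A=(A_{jk})_{j,k\in\V}$, it says that $A'u<u$ for the positive vector $u=-\log d$. This is equivalent to the hypothesis of \cite{CFLMS} that $A$ has spectral radius less than one. It also holds if $F_k(z)=z_0^{\beta_k}G_k(z)^{1-\beta_k}$ with $\beta_k\in(0,1]$ and arbitrary technologies $G_k$: take $d_k=1/2$. Finally, it holds for all technologies on an acyclic network: number suppliers before customers and take $d_k=2^{-k}$.

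\begin{theorem}\label{th:ex}
Under Assumption \ref{as}, a rigid equilibrium exists for every shock distribution, signal and leverage vector. Every equilibrium has positive delivery rates and is given by the formulas of Proposition \ref{pr:red}.
\end{theorem}

The assumption cannot simply be dropped (Section \ref{sec:leon}). It may fail for the CES technologies
\begin{equation}\label{ces}
F_k(z)=\Big(\sum_{j\in\V_0}A_{jk}^{1-s_k}z_j^{s_k}\Big)^{1/s_k},\qquad s_k<1,\quad A_{\cdot k}\in\Delta,\quad A_{0k}>0,
\end{equation}
which the next result covers. Terms of zero weight are omitted, and $s_k=0$ stands for $\prod_j(z_j/A_{jk})^{A_{jk}}$.

\begin{theorem}\label{th:ces}
Let the technologies be given by \eqref{ces}, and let the leverage be arbitrary.
\begin{enumerate}
\item[(i)] If $s_k\ge0$ for all $k$, a rigid equilibrium exists.
\item[(ii)] For arbitrary $s_k<1$, suppose that the conditional support of $\eta$ almost surely has a greatest element $\eta^*$. Then a rigid equilibrium exists if and only if, almost surely, there is a positive vector $q^*$ with
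\begin{equation}\label{best}
q_k^*=e^{\eta_k^*}\max_{a\in\Delta}F_k(a\circ q^*),\qquad k\in\V .
\end{equation}
\end{enumerate}
\end{theorem}
A greatest element exists, for instance, if shocks are conditionally independent or hit a single sector. Condition \eqref{best} says that the prices $1/q_k^*$ equal unit costs in the frictionless economy with shock $\eta^*$. Thus only the best state matters for existence, and leverage plays no role.

\section{Technology effects: the failure of uniqueness}\label{sec:cd}
Regard a technology as a function of the inputs on which it depends. Call it \emph{strict} if $F(z+z')>F(z)+F(z')$ whenever $z,z'$ are not proportional and $F(z),F(z')>0$. Cobb-Douglas technologies and those in \eqref{ces} are strict.

\begin{theorem}\label{th:cd}
\begin{enumerate}
\item[(i)] Let Assumption \ref{as} hold, let $U$ and all $F_k$ be strict, and let every sector lying on a cycle be Cobb-Douglas. Then the rigid equilibrium is unique, for every shock distribution, signal and leverage vector.
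\item[(ii)] Let $F$ be a technology on $\R_+^J$ that is not Cobb-Douglas. There is an unlevered economy satisfying Assumption \ref{as}, with two equally likely shocks and at least two rigid equilibria, in which one sector applies $F$ to $J$ goods while the other $J$ sectors and the household are Cobb-Douglas.
\end{enumerate}
\end{theorem}
Part (i) contains the existence and uniqueness theorem of \cite{CFLMS}. Part (ii) comes from a feedback. A sector that adapts its orders to one state produces more in that state. Its output returns to it through the cycle, which makes that state more important for its profit.

\section{Leverage effects: the exact range of uniqueness}\label{sec:main}
Fix $\alpha\in(0,1)$ and $\sigma\in(0,\infty)\setminus\{1\}$, and put $\beta=1-\alpha$ and $s=1-1/\sigma$. An \emph{$(\alpha,\sigma)$-economy} has any number of sectors, a strict utility, and technologies
\[
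F_k(z)=\Big(\frac{z_0}{\beta}\Big)^{\beta}\Big(\frac{G_k(z)}{\alpha}\Big)^{\alpha},\qquad
G_k(z)=\Big(\sum_{j\in\V}B_{jk}^{1-s}z_j^s\Big)^{1/s},
\]
where each $B_{\cdot k}$ is an arbitrary probability vector. Equilibria exist by Theorem \ref{th:ex}. The excluded value $\sigma=1$ is the Cobb-Douglas case. Let
\[
D=1-\alpha-\alpha^2,\qquad
\omega=\min\Big\{1-\frac{2\alpha}{\sigma},\ 1-2\alpha,\ \frac2\sigma-1\Big\}.
\]

\begin{theorem}\label{th:main}
\begin{enumerate}
\item[(i)] The rigid equilibrium is unique in every unlevered $(\alpha,\sigma)$-economy, for all shock distributions and signals, if and only if
\begin{equation}\label{unlev}
\alpha\le\sqrt2-1\qquad\text{and}\qquad\frac{2\alpha D}{D-\alpha^3}\le\sigma\le\frac{2D}{D+\alpha^3}.
\end{equation}
\item[(ii)] It is unique in every $(\alpha,\sigma)$-economy, for all shock distributions, signals and leverage vectors, if and only if
\begin{equation}\label{lev}
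\omega>0\qquad\text{and}\qquad 2\min\{\sigma,1\}\,(\omega D-\alpha^3)\ge1-\alpha^3+\alpha\beta\omega .
\end{equation}
Some $\sigma\ne1$ satisfies \eqref{lev} if and only if $\alpha\le\sqrt{10}-3$.
\end{enumerate}
When the relevant condition fails, there is a counterexample with no information and finitely many shock values. In (ii), all sectors can be given the same, arbitrarily small, positive leverage.
\end{theorem}

The table shows the resulting intervals of elasticities, rounded to two decimals and with $\sigma=1$ included.
\begin{center}
\begin{tabular}{|c|c|c|}\hline
$\alpha$ & unlevered & any leverage\\\hline
$\downarrow0$ & $0$ to $2$ & $1/2$ to $4/3$\\
$0.10$ & $0.20$ to $2.00$ & $0.80$ to $1.26$\\
$1/3$ & $5/7$ to $15/8$ & only $1$\\
$0.40$ & $0.94$ to $1.75$ & only $1$\\
$>\sqrt2-1$ & only $1$ & only $1$\\\hline
\end{tabular}
\end{center}
When materials account for more than $\sqrt2-1$ of costs, the Cobb-Douglas case is therefore an isolated point. The theorem concerns the worst case, and the counterexamples in its proof use large shocks. Small residual uncertainty restores uniqueness.

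\begin{proposition}\label{pr:small}
For every $(\alpha,\sigma)$ there is $\varrho>0$ with the following property. If, given the signal, each $\eta_k$ lies in an interval of length $\varrho$, then the rigid equilibrium is unique in every $(\alpha,\sigma)$-economy and for every leverage vector.
\end{proposition}

\section{Examples}\label{sec:ex}
\subsection{A Leontief cycle without equilibrium}\label{sec:leon}
Take one sector with $F(z)=2\min\{z_0,z_1\}$, no information, and $\eta$ uniform on $[-c,0]$, where $c>0$ is arbitrarily small. If $t_1=1/2$, then \eqref{fill} gives $x\le e^\eta x$, so $x=0$ almost surely. An equilibrium must thus have $t_0=1/2<t_1$. Then $x=e^\eta$ if $2t_1e^\eta\ge1$, and $x=0$ otherwise.

The order $(1/2,z_1)$ has expected output $\E[e^\eta\min\{1,2z_1x\}]$. Its derivative at $z_1=t_1$ is zero, because $2t_1x$ is almost surely either zero or greater than one. Expected cost has a positive derivative, so $t$ is not optimal. Hence there is no equilibrium.

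\subsection{The state-by-state budget constraint}\label{sec:budget}
Take two unlevered sectors with $F_k(z)=z_0$, no information, and $U(c)=2\sqrt{c_1c_2}$. Let $(e^{\eta_1},e^{\eta_2})$ equal $(1,1/2)$ or $(1/2,1)$ with equal probabilities. At $p_1=p_2=4w/3$, any labor input is optimal. Consider $l=y^0=c^0=(u,1-u)$. The budget binds in both states, and the gradient of expected utility is proportional to $(1-u,u)$. It lies in the cone spanned by $(1,1/2)$ and $(1/2,1)$ whenever $u\in[1/3,2/3]$. So every such $u$ is an equilibrium if the budget is imposed state by state. Under \eqref{budget}, only $u=1/2$ is.

\section{Summary and conclusions}\label{sec:end}
The two halves of the equilibrium theorem of \cite{CFLMS} behave differently. Existence extends to general technologies, and so do the form of the equilibrium and the default criterion. Uniqueness in all environments characterizes the Cobb-Douglas form. With CES materials it holds in an explicit region, which shrinks when default risk is priced into costs.

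Two questions are left open. Assumption \ref{as} is sufficient but not necessary, and we have an exact existence criterion only in the setting of Theorem \ref{th:ces}. Moreover, Theorem \ref{th:main} is exact over all networks with common $(\alpha,\sigma)$; it does not identify the range of uniqueness of a given network.

\appendix
\section{Appendix}
We fix a regular conditional distribution of $\eta$ and, except when discussing measurability, a value of the signal. Part (i) of the following lemma is essentially \cite[Proposition 2]{CFLMS}.

\begin{lemma}\label{bank}
Let $\theta\in[0,1]$, and let $\tau,\eps\ge0$ have mean one, with $\tau=0$ wherever $\eps=0$.
\begin{enumerate}
\item[(i)] Equation (E3) has a unique root $\zeta\ge0$. It satisfies $e^{-\zeta}\ge\E\min\{\tau,\eps\}$, vanishes if $\theta=0$, and is continuous in $(\tau,\eps)\in L^1$.
\item[(ii)] Let $(\tau,\eps)$ and $(\tau',\eps')$ be two such pairs, both positive. If $\log(\tau'/\tau)$, $\log(\eps'/\eps)$ and their difference are at most $c$ in absolute value, then $|\zeta-\zeta'|\le c$.
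\end{enumerate}
\end{lemma}
\begin{proof}
(i) The left side of (E3) is jointly continuous, is at most $\theta$ at $\zeta=0$, and is at least $e^\zeta\E\min\{\tau,\eps\}-(1-\theta)$. It is strictly increasing in $\zeta\ge0$, because the event $\{\tau\ge\eps>0\}$ has positive probability. The claims follow.

(ii) We have $e^c\min\{\tau',\eps'\}/\min\{\tau,\eps\}\ge\max\{1,\eps'/\eps\}$. So the primed integrand at $\zeta+c$ dominates the unprimed one at $\zeta$, and $\zeta'\le\zeta+c$. Now exchange the pairs.
\end{proof}

\subsection{Proof of Proposition \ref{pr:red}}
An order with expected cost $C$ and shares $\tilde a$ delivers $(C/w)\,\tilde a\circ q$. Its expected profit is
\[
C\big\{(p_k/w)\E[e^{\eta_k}F_k(\tilde a\circ q)]-e^{\zeta_k}\big\}.
\]
Let $C_k>0$ be the expected cost of $t_k$. Condition (i) is thus equivalent to (E2) together with zero expected profit, that is, $p_k\E x_k=e^{\zeta_k}C_k$. Given this identity, \eqref{fill} becomes (E1). Moreover $\mc A_k=e^{\zeta_k}C_k\tau_k$ and $\mc L_k=C_k\eps_k$ at the order $t_k$. Since $(1+r_k)\theta_k=e^{\zeta_k}-(1-\theta_k)$, condition (iii) becomes (E3).

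Conversely, given a solution, put $p_k/w=1/\E q_k$ and $t_k=a_k\circ q(0)/F_k(a_k\circ q(0))$, and recover $r_k$ from $\zeta_k$. Then $x_k=q_k/q_k(0)$, and \eqref{change} and the zero-profit identity hold. This is the inverse map.

Market clearing gives $\mc E=\sum_kp_kx_kc_k^0$, so \eqref{budget} binds. Write $y_k^0=v_kq_k(0)$ and $c_k^0=E\gamma_kq_k(0)$, where $\gamma$ is a probability vector and $wE$ is expected spending. Condition (iv) reads
\[
v=\hat a\,\mathrm{diag}(e^{-\zeta})v+E\gamma,\qquad\sum_kv_ka_{0k}e^{-\zeta_k}=1 .
\]
If $\hat a$ has spectral radius less than one, positive shares lead from every sector to labor. These equations then determine $v$ and $E=1/\psi>0$. Condition (ii) says that $\gamma$ maximizes $\E U(\gamma\circ q)$. The remaining formulas follow by substitution.\qed

\subsection{Proof of Theorem \ref{th:ex}}
\emph{Step 1: deliveries.} Iterating Assumption \ref{as} gives $F_k(z\circ d^i)\ge\kappa^id_k^iF_k(z)$ for $i\in\mathbb N$, where powers are entrywise. Fix $(a,\zeta,\eta)$ with $F_k(a_k)>0$ for all $k$. For large $i$, locally uniformly in these parameters, $T(d^i)>d^i$ and $T(d^{-i})<d^{-i}$ in every entry. Hence the monotone map $T$ has a positive fixed point.

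We claim the following comparison principle:
\begin{equation}\label{comp}
\text{if $0\le q'\le T(q')$, $q>0$ and $T(q)\le q$, then $q'\le q$.}
\end{equation}
Take $i$ large, so that also $d^i<q$. Let $c$ be the largest number in $[0,1]$ such that $\tilde q=cq'+(1-c)d^i\le q$. If $c<1$, then $\tilde q_k=q_k$ for some $k$. By concavity, $q_k\ge T_k(\tilde q)\ge cq_k'+(1-c)T_k(d^i)>\tilde q_k$, a contradiction.

So the positive fixed point $q(\eta)$ is unique and is the greatest one. By uniqueness and the local bounds, it is continuous in $(a,\zeta,\eta)$. For $i=\lceil\|\eta\|_\infty/\log\kappa\rceil$, the vector $d^i\circ q(0)$ is a subsolution at $\eta$. Therefore
\begin{equation}\label{harnack}
\underline x(\eta)\,q(0)\le q(\eta)\le q(0),\qquad \underline x(\eta):=\min_kd_k^{\,i}>0,
\end{equation}
where $\underline x$ does not depend on $(a,\zeta)$.

If $\hat a$ had spectral radius one, some nonempty set $C\subseteq\V$ would spend only on goods in $C$. The vector equal to $2q(0)$ on $C$ and to zero elsewhere would then contradict \eqref{comp} at $\eta=0$. Every solution has $F_k(a_k)>0$, so the second assertion of the theorem follows.

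\emph{Step 2: a fixed point.} By \eqref{harnack}, $\tau_k,\eps_k\ge\underline x$. So the root of (E3) is at most $\bar\zeta=-\log\E\underline x$. For small $c>0$, the set $\Delta_k^c=\{a\in\Delta:F_k(a)\ge c\}$ is convex and compact and contains the barycenter $\bar a$. On $\prod_k\Delta_k^c\times[0,\bar\zeta]^\V$, send $(a,\zeta)$ to the maximizers over $\Delta_k^c$ of the objectives in (E2) and to the roots of (E3), both computed from the $q$ of Step 1. By dominated convergence and Lemma \ref{bank}, this correspondence has a closed graph. Its values are nonempty and convex, so Kakutani's theorem gives a fixed point.

At the fixed point, comparing $a_k$ with $\bar a$ yields
\[
q_k(0)\ge\E q_k\ge e^{-\bar\zeta}\,\E[e^{\eta_k}\underline x]\,F_k(\bar a\circ q(0)).
\]
Thus $q(0)$ is a positive supersolution of a map of the same form as $T$ that does not depend on $c$. By \eqref{comp}, it has a positive lower bound independent of $c$. Also $q(0)\le d^{-i}$ as soon as $\kappa^i\ge\max_k\max_\Delta F_k$. Hence
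\[
F_k(a_k)\ge q_k(0)/\max_{j\in\V_0}q_j(0)\ge c_0>0,
\]
with $c_0$ independent of $c$. For $c<c_0$ the added constraint is slack, and concavity gives (E2).

\emph{Step 3: measurability.} Add up the optimality gaps in (E2) and the absolute errors in (E3). The sum is measurable in the signal and continuous in $(a,\zeta)$. For such a function on a compact metric space, the minimum is measurable and is attained by a measurable selection \cite[Theorem 18.19]{AB}. Apply this on $\prod_k\Delta_k^{1/i}\times[0,i]^\V$, using the first $i$ for which the minimum is zero. Select $\gamma$ by the same theorem.\qed

\subsection{Proof of Theorem \ref{th:ces}}
Note that $F_k(z)\le\sum_jz_j$. Hence, if $a_{0k}>0$ for all $k$, every fixed point of $T$ lies in $[0,1]^\V$, there is a greatest one, and $\hat a$ has spectral radius less than one.

For necessity in (ii), a solution has $q(\eta^*)>0$ by monotonicity. This vector is a subsolution of \eqref{best}. The iterates starting from it increase and are bounded, so they converge to a positive $q^*$.

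For sufficiency in (ii), replace $\eta$ by $\eta-\eta^*$, $q_k$ by $q_k/q_k^*$, and $F_k(z)$ by $e^{\eta_k^*}F_k(z\circ q^*)/q_k^*$. By \eqref{best}, the new technologies have maximum one on $\Delta$, so they again have the form \eqref{ces}. This change preserves greatest fixed points, (E2) and (E3). We may therefore assume in case (ii) that $0$ is in the support of $\eta$.

In both cases, let $\nu=1/i\to0$. Apply Theorem \ref{th:ex} to the technologies $z_0^\nu F_k(z)^{1-\nu}$ and to the mixture of the law of $\eta$ with an atom of weight $\nu$ at $0$. We suppress $\nu$ from the notation of the resulting solution. Put
\[
\phi_k=F_k(a_k\circ q(0)),\qquad S_{jk}=A_{jk}^{1-s_k}\big(a_{jk}q_j(0)/\phi_k\big)^{s_k}.
\]
Let $M_k(x)$ be the power mean of order $s_k$ of $(x_j)_{j\in\V_0}$ with weights $S_{\cdot k}$. Optimal shares are positive exactly where $A_{jk}>0$. Condition (E1) and the first-order conditions give
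\begin{equation}\label{approx}
x_k=e^{\eta_k}M_k(x)^{1-\nu},\qquad
a_{jk}=\nu1_{\{j=0\}}+(1-\nu)S_{jk}\E\big[\tau_k(x_j/M_k(x))^{s_k}\big].
\end{equation}
Thus $a_{0k}\ge\nu$, $q\le\mathbf 1$, and
\begin{equation}\label{phi}
\phi_k^{1-\nu}\ge q_k(0)\ge\nu^\nu e^{-\zeta_k}\phi_k .
\end{equation}
If $s_k\ge0$, then $S_{0k}\ge A_{0k}^{1-s_k}a_{0k}^{s_k}$ and $a_{0k}\ge(1-\nu)S_{0k}$. So both $a_{0k}$ and $S_{0k}$ stay away from zero. Pass to a subsequence along which $S\to S^*$.

\emph{Step 1: positive entries of $S^*$ lead from every sector to labor.} Otherwise $S^*$ has a closed irreducible class $C\subseteq\V$, and $s_k<0$ on $C$. Let $\bar x=\max_{j\in C}x_j$. Take any sequence of states with $\bar x\ge\nu^2$, and a subsequence along which $x_j/\bar x\to\xi_j\in[0,1]$ for $j\in C$. If $\xi_k=1$, then $M_k(x)\ge x_k^{1/(1-\nu)}=(1-o(1))\bar x$. On the other hand,
\[
(M_k(x)/\bar x)^{s_k}\ge\sum_{j\in C}S_{jk}(x_j/\bar x)^{s_k}.
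\]
It follows that $M_k(x)/\bar x\to1$, and that $\xi_j=1$ whenever $S^*_{jk}>0$. By irreducibility, $x_k/\bar x$ and $M_k(x)/\bar x$ tend to one uniformly on $\{\bar x\ge\nu^2\}$, for all $k\in C$.

Since $\E x_k\ge\nu$, the complementary event contributes at most $\nu$ to $\E\tau_k$. For $j,k\in C$ we get $\E|\tau_j-\tau_k|\to0$ and, by \eqref{approx}, $a_{jk}\ge(1-o(1))S_{jk}$. Hence $\E|\eps_k-\tau_k|\to0$, and $\zeta_k\to0$ by Lemma \ref{bank}. Let $k$ minimize $q_k(0)$ on $C$. By \eqref{phi}, $q_j(0)/\phi_k\ge1-o(1)$ for $j\in C$. Therefore
\[
S_{jk}\le(1+o(1))A_{jk}^{1-s_k}S_{jk}^{s_k},\qquad\text{that is,}\qquad S_{jk}\le(1+o(1))A_{jk}.
\]
Summing over $j\in C$ contradicts $A_{0k}>0$.

\emph{Step 2: uniform bounds.} Below, $c$ denotes positive constants independent of $\nu$. We first show that $\min_kx_k\ge c$ on an event of probability at least $c$. In case (i), power means dominate geometric means, so \eqref{approx} gives $\min_kx_k\ge\exp(-\|\eta\|_\infty/\min_kS_{0k})$. In case (ii), Step 1 provides a positive vector $\ell$ with $\sum_{j\in\V}S_{jk}^*\ell_j=\ell_k-1$. For a small fixed $u>0$ and all small $\nu$, a first-order expansion gives $M_k(e^{-u\ell})\ge e^{-u\ell_k+u/2}$. By \eqref{comp}, $x\ge e^{-u\ell}$ whenever $\|\eta\|_\infty\le u/2$, and this event has positive probability under the original law.

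Consequently $\zeta$ is bounded and $a_{jk}\ge cS_{jk}$. Put $\underline q=\min_kq_k(0)$. If $s_k>0$, then $\phi_k\ge c$. If $s_k=0$, then $\phi_k\ge c\,\underline q^{1-A_{0k}}$. If $s_k<0$ and $S_{jk}^*>0$, the definition of $S_{jk}$ gives $\phi_k\ge c\,q_j(0)$. Following the paths of Step 1 and using \eqref{phi}, we obtain $\underline q\ge c\,\underline q^{1-\min_kA_{0k}}$. So $\underline q\ge c$ and $\E q_k\ge c$. For $s_k<0$ we also get $a_{0k}\ge c$, because $\phi_k\le A_{0k}^{(1-s_k)/s_k}a_{0k}$.

\emph{Step 3: the limit.} Take a limit point of $(a,\zeta)$. Let $T^*$ be its map for the original technologies, and let $\bar q(\eta)$ be the greatest fixed point of $T^*$. For each $\eta$, the approximating maps converge to $T^*$ uniformly on $[0,1]^\V$. Hence every limit point of $q(\eta)$ is at most $\bar q(\eta)$.

Each $F_k$ is strictly increasing in labor wherever it is positive. So, for $u\in(0,1)$, we have $T_k^*(u\bar q)>u\bar q_k$ whenever $\bar q_k>0$. Thus $u\bar q$ is a subsolution for small $\nu$, and $q\ge u\bar q$ by \eqref{comp}. It follows that $q\to\bar q$ pointwise. Conditions (E2) and (E3) pass to the limit by bounded convergence.

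The argument applies to every subsequence, so the sequence $(a,\zeta)$ is bounded and each of its limit points gives a solution. Take $q^*$ to be the greatest solution of \eqref{best} and choose the lexicographically least limit point. This is measurable in the signal. Proposition \ref{pr:red} completes the proof.\qed

\subsection{Proof of Theorem \ref{th:cd}}
(i) We determine the solution one strongly connected component at a time, starting upstream. If $k$ lies on no cycle, the positive functions $q_j$ of its suppliers are already known. Two different maximizers in (E2) would deliver non-proportional bundles with positive output, and their midpoint would be strictly better. So $a_k$ is determined. Then $\tau_k$ and $\eps_k$ are determined, as they do not depend on $\zeta_k$. Lemma \ref{bank} gives $\zeta_k$, and (E1) gives $q_k$.

In a component containing a cycle, (E2) forces the shares to equal the Cobb-Douglas exponents. Then (E1) is a nonsingular linear system in $\log q$, in which $\zeta$ only adds constants. So $\tau$ and $\eps$ are determined, and hence so are $\zeta$ and $q$. Finally, $\gamma$ is unique because $U$ is strict.

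(ii) For $y\in\R^J$ let $\Theta(y)=\log\max_aF(a\circ e^y)$, where $a$ ranges over the simplex of $\R^J$. The function $\Theta$ is Lipschitz. If $a$ is a maximizer at $y$, buying a multiple of the same bundle at $y'$ shows that
\[
\Theta(y')\ge\Theta(y)-\log\sum_ja_je^{y_j-y_j'} .
\]
So, wherever $\Theta$ is differentiable, the maximizer is unique and equals $\nabla\Theta$. If this gradient were almost everywhere constant, $\Theta$ would be affine. The duality formula $F(z)=\inf_ye^{\Theta(y)}\sum_jz_je^{-y_j}$ would then make $F$ Cobb-Douglas. Hence there are $y^1,y^2$ with unique and distinct maximizers $a^1,a^2$. Adding multiples of $\mathbf 1$, we arrange that $y^1,y^2\le0$ and $\Theta(y^1)=\Theta(y^2)$.

Let sector $o$ apply $F$ to goods $1,\dots,J$, with $\eta_o=0$, and let the household consume only good $o$. Each sector $j\le J$ has the technology $(z_0/\beta)^\beta(z_o/(1-\beta))^{1-\beta}$. Assumption \ref{as} holds with $d_o<d_1=\dots=d_J<d_o^{1-\beta}$. There is no information, and $(\eta_1,\dots,\eta_J)$ equals $y^1$ or $y^2$ with equal probabilities.

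Put $\phi_i(a)=F(a\circ e^{y^i})$. If $o$ uses shares $a$, then $q_o=\phi_i(a)^{1/\beta}$ in state $i$. Condition (E2) asks that $a$ maximize the concave function
\[
\tilde a\mapsto\sum_{i=1,2}\phi_i(a)^{1/\beta-1}\phi_i(\tilde a).
\]
By convexity of $u\mapsto u^{1/\beta}$, a local maximizer $a$ of $\phi_1^{1/\beta}+\phi_2^{1/\beta}$ is a local, hence global, maximizer of this function.

Take disjoint closed balls of the simplex around $a^1$ and $a^2$ on which $F>0$. On their relative boundaries, both $\phi_i$ are at most $c$ times their common maximum, for some $c<1$. If $2c^{1/\beta}<1$, each ball contains a local maximizer of $\phi_1^{1/\beta}+\phi_2^{1/\beta}$. This gives two equilibria.\qed

\subsection{Proof of Theorem \ref{th:main}: sufficiency}
Put $\mu=\alpha/\beta$, $\lambda=1-\sigma\beta$ and $\delta=|\sigma-1|$. Consider the positive matrix
\[
\mc M=\begin{pmatrix}
|\lambda|+\alpha(1+\delta)&\sigma\alpha\mu&\sigma\\
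\alpha&\alpha\mu&1\\
|\lambda|+\alpha(2+\delta)&\mu(\beta+\sigma\alpha)&\delta
\end{pmatrix}
\]
and its upper left $2\times2$ block $\mc M_0$.

\emph{Step 1: algebra.} Checking the cases $\sigma\le1$, $1\le\sigma\le1/\beta$ and $\sigma\ge1/\beta$ gives $1-\mc M_{11}=\sigma\omega$. The leading principal minors of $I-\mc M$ are then
\[
\sigma\omega,\qquad\frac\sigma\beta(\omega D-\alpha^3),\qquad
\frac\sigma\beta\big[2\min\{\sigma,1\}(\omega D-\alpha^3)-(1-\alpha^3)-\alpha\beta\omega\big].
\]
A positive matrix $M$ has spectral radius at most one if and only if the proper leading minors of $I-M$ are positive and $\det(I-M)\ge0$. For $\mc M$, this is \eqref{lev}. For $\mc M_0$, it says that $\omega>0$ and $\omega D\ge\alpha^3$. The latter conditions are equivalent to \eqref{unlev}, by the definition of $\omega$ and the identity
\[
(1-2\alpha)D-\alpha^3=\beta(1-2\alpha-\alpha^2).
\]
Next, \eqref{lev} implies $(1-2\alpha)(2D-\alpha\beta)\ge1+\alpha^3$, which is the inequality $\beta(1-6\alpha-\alpha^2)\ge0$. Conversely, this inequality implies \eqref{lev} for $1<\sigma\le1/\beta$. This gives the threshold $\sqrt{10}-3$.

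\emph{Step 2: comparing two solutions.} In (E2), the optimal shares are $a_{0k}=\beta$ and $a_{jk}=\alpha b_{jk}$, where $b_k$ is a probability vector that is positive exactly on the suppliers of $k$. Write $G_k=G_k(b_k\circ q)$. By concavity, (E1) and (E2) are equivalent, for positive $q$, to
\begin{equation}\label{foc}
q_k=e^{\eta_k-\zeta_k}G_k^\alpha,\qquad \E[\tau_kS_{jk}]=b_{jk},\qquad\text{where } S_{jk}=B_{jk}^{1-s}(b_{jk}q_j/G_k)^s .
\end{equation}
Mark a second solution with primes, and define
\begin{gather*}
e^{\alpha m_k}=\frac{\E[e^{\eta_k}(G_k')^\alpha]}{\E[e^{\eta_k}G_k^\alpha]},\qquad f_k=\zeta_k-\zeta_k',\qquad\chi_k=f_k-\alpha\mu m_k,\\
u_k=\log\frac{q_k'}{q_k},\qquad g_k=\log\frac{G_k'}{G_k}+\mu m_k,\qquad h_{jk}=\log\frac{b'_{jk}}{b_{jk}}+\mu m_k .
\end{gather*}
Only $u_k$ and $g_k$ are random. Substitution gives
\begin{gather}
u_k=\alpha g_k+\chi_k,\qquad\log(\tau_k'/\tau_k)=\alpha g_k-\mu m_k,\label{i1}\\
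e^{sg_k}=\sum_jS_{jk}\,e^{s(h_{jk}+u_j)},\label{i2}\\
\frac{\tau_k'S_{jk}'}{b_{jk}'}=e^{\Psi_{jk}/\sigma}\,\frac{\tau_kS_{jk}}{b_{jk}},\qquad\Psi_{jk}:=\lambda g_k+(\sigma-1)u_j-h_{jk}.\label{i3}
\end{gather}
By \eqref{i2}, $g_k$ lies between the least and the greatest of the numbers $h_{jk}+\chi_j+\alpha g_j$. Since $\alpha<1$, the $g_k$ are bounded. Let
\[
R=\max_k\|g_k\|_\infty,\qquad N=\max_k|m_k|,\qquad X=\max_k|f_k| .
\]

\emph{Step 3: three inequalities.} By \eqref{foc} and \eqref{i3}, $\E[\tau_kS_{jk}(e^{\Psi_{jk}/\sigma}-1)]=0$. So zero lies between the essential extremes of $\Psi_{jk}$, and
\begin{equation}\label{hb}
|h_{jk}-(\sigma-1)\chi_j|\le(|\lambda|+\alpha\delta)R .
\end{equation}
Together with \eqref{i2}, this gives
\begin{equation}\label{r1}
R\le\big(|\lambda|+\alpha(1+\delta)\big)R+\sigma(\alpha\mu N+X).
\end{equation}
The number $e^{\alpha m_k}$ is a ratio of optimal values, and the optimal value is monotone and homogeneous of degree $\alpha$ in $q$. Hence
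\begin{equation}\label{r2}
N\le\max_j\|u_j\|_\infty\le\alpha R+\alpha\mu N+X .
\end{equation}

Since $\tau_k$ and $\tau_k'$ have mean one, \eqref{i1} gives $\mu|m_k|\le\alpha R$. The quantity $e^{\mu m_k}\eps_k'/\eps_k$ is a weighted average of $e^{\mu m_k}$ and of the numbers $\exp(h_{jk}+\alpha g_j-\mu m_j)$. Also
\[
(\sigma-1)\chi_j-\mu m_j=(\sigma-1)f_j-\mu(\beta+\sigma\alpha)m_j .
\]
So \eqref{hb} yields
\[
|\log(\eps_k'/\eps_k)+\mu m_k|\le Z:=\big(|\lambda|+\alpha(1+\delta)\big)R+\mu(\beta+\sigma\alpha)N+\delta X .
\]
Moreover $|\log(\tau_k'/\tau_k)+\mu m_k|\le\alpha R\le Z$. Lemma \ref{bank}(ii) therefore applies with $c=Z+\alpha R$:
\begin{equation}\label{r3}
X\le Z+\alpha R .
\end{equation}

\emph{Step 4: conclusion.} Inequalities \eqref{r1}--\eqref{r3} say that $\mathbf v=(R,N,X)$ satisfies $\mathbf v\le\mc M\mathbf v$. Suppose that $\mc M$ has spectral radius at most one and that $\mathbf v\ne0$. Multiplying by the positive left Perron vector shows that $\mathbf v=\mc M\mathbf v$. In particular $\mathbf v>0$, and equality holds in \eqref{r2}.

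Exchanging the solutions if necessary, take $k$ with $m_k=N$. All $u_j$ are at most $N$, and $G_k$ is strictly increasing in the goods it uses. So $u_j=N$ almost surely for every supplier $j$ of $k$. This forces $g_j=R$ almost surely and $m_j=-N$. By \eqref{i1}, $\tau_j'>\tau_j$ almost surely, which is impossible.

Hence $\mathbf v=0$. By \eqref{hb} the two solutions coincide, and the equilibrium is unique because $U$ is strict. Without leverage $X=0$, and the same argument applies to $(R,N)$ and $\mc M_0$.\qed

\subsection{Proof of Theorem \ref{th:main}: necessity}
We prescribe the differences $m,f,h$ between two solutions so that the inequalities above are nearly tight. The equilibrium conditions then become linear equations in the law of the shock, which we solve by convexity.

If \eqref{lev} fails, let $\mathbf v=(R,N,X)>0$ be a Perron vector of $\mc M$, so that $\mc M\mathbf v>\mathbf v$ in every entry. For part (i), take instead a Perron vector $(R,N)$ of $\mc M_0$, put $X=0$, and omit everything below that concerns banks.

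\emph{Step 1: the network.} Put
\[
Y=\alpha\mu N+X,\qquad V=\alpha R+Y,\qquad W=\alpha(1+\delta)R+\sigma Y .
\]
Then $V>N$ and $|\lambda|R+W>R$. Define $\Gamma_0=V/\beta$ and $\Gamma_i=|\lambda|\Gamma_{i-1}+W$. The affine function $|\lambda|\Gamma+W-\Gamma$ is positive on $[0,R]$, so $\Gamma_K>R$ for some $K\ge0$. Let $X_i=X$ for $i\le K$, and $X_{K+1}=\sgn(\sigma-1)X$. Set
\[
H_0=\mu V,\qquad H_i=|\lambda|\Gamma_{i-1}+\alpha\delta R+(\sigma-1)(\alpha\mu N+X_i)\quad(1\le i\le K+1).
\]
Then $H_i+V=\Gamma_i$ for $i\le K$.

A sector is a quadruple $(\ell,\mathsf c,i,\varsigma)$, with \emph{layer} $\ell\in\mathbb Z_L$, \emph{color} $\mathsf c\in\mathbb Z_2$, \emph{level} $i\in\{0,\dots,K+1\}$ and \emph{sign} $\varsigma=\pm1$. Here $L\ge3$ will be large. The suppliers of a sector of layer $\ell$ and color $\mathsf c$ are the sectors $(\ell+1,\mathsf c+K-i,i,\varsigma)$, one for each pair $(i,\varsigma)$. Thus the suppliers of level $K$ have the buyer's color, and suppliers of consecutive levels have different colors.

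For a sector $j$ of level $i$ and sign $\varsigma$, and for each of its customers $k$, prescribe
\[
m_j=-\varsigma N,\qquad f_j=\varsigma X_i,\qquad h_{jk}=\varsigma H_i .
\]
Then $\chi_j=\varsigma(\alpha\mu N+X_i)$, which is $\varsigma Y$ for $i\le K$.

\emph{Step 2: a moment problem.} Call any $q\in(0,\infty)^\V$ a \emph{state}. Put $S_{jk}=q_j^s/\sum_{j'}q_{j'}^s$, where $j$ and $j'$ range over the suppliers of $k$. With $u=\alpha g+\chi$, equation \eqref{i2} expresses $g$ as the fixed point of a contraction of modulus $\alpha$. This defines $g$, $u$ and $\Psi$ as functions of the state, bounded uniformly in the state and in $L$.

We shall choose numbers $p_k>0$, and positive weights $b_{jk}$ on the suppliers of $k$, such that
\begin{equation}\label{sum}
\sum_jb_{jk}=\sum_jb_{jk}'=1,\qquad\text{where }b_{jk}':=b_{jk}e^{h_{jk}-\mu m_k}.
\end{equation}
Given these, define the following functions of the state:
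\[
\tau_k=p_kq_k,\quad\tau_k'=\tau_ke^{\alpha g_k-\mu m_k},\quad
\eps_k=\beta+\alpha\sum_jb_{jk}\tau_j,\quad\eps_k'=\beta+\alpha\sum_jb_{jk}'\tau_j' .
\]
Let $\Lambda=2e^X$ and $\Lambda_k'=\Lambda e^{-f_k}\ge2$. Let $\Phi(q)$ be the vector with two \emph{link coordinates} for each link,
\[
\tau_kS_{jk},\qquad\tau_kS_{jk}(e^{\Psi_{jk}/\sigma}-1),
\]
and two \emph{bank coordinates} for each sector,
\[
[\Lambda\min\{\tau_k,\eps_k\}-\eps_k]_+,\qquad[\Lambda_k'\min\{\tau_k',\eps_k'\}-\eps_k']_+ .
\]
For $\theta\in(0,1/2)$, let $\Phi^\theta$ have link coordinates $(b_{jk},0)$ and all bank coordinates equal to $\theta/(1-\theta)$.

\emph{It suffices to find a finitely supported law of the state with $\E\Phi=\Phi^\theta$.} Indeed, choose probability vectors $B_{\cdot k}$ such that $B_{jk}^{1-s}b_{jk}^s$ is the same for all suppliers $j$ of $k$. The two definitions of $S_{jk}$ then agree. Put $e^{\zeta_k}=(1-\theta)\Lambda$ and $\zeta_k'=\zeta_k-f_k\ge0$; in part (i), put $\zeta=\zeta'=0$. Define the shock by
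\[
\eta_k=\zeta_k+\log q_k-\alpha\log G_k(b_k\circ q).
\]
Then $q$ is the positive fixed point for $(b,\zeta)$. By \eqref{i2}, $q'=q\circ e^u$ is the positive fixed point for $(b',\zeta')$.

The link equations and \eqref{i3} give $\E[\tau_kS_{jk}]=b_{jk}$ and $\E[\tau_k'S_{jk}']=b_{jk}'$. Summing over $j$ shows that $\tau_k$ and $\tau_k'$ have mean one. They are constant multiples of $q_k$ and $q_k'$, so they are the normalized shocks, and \eqref{foc} holds for both triples. The bank equations are (E3) for both triples, with leverage $\theta$.

Subtracting one large constant from all $\eta_k$ makes the shocks non-positive and merely rescales $q$ and $q'$. The two solutions are different: $H_0>0$ implies $b\ne b'$.

Let $\mc K$ be the closed convex hull of the range of $\Phi$, and let $\mc C$ be its recession cone. Scaling a state to zero shows that $0\in\mc K$, so $\mc C\subseteq\mc K$. The cone $\mc C$ is closed and convex, and it contains every limit of vectors $\Phi(q^T)/T$ with $T\to\infty$. A convex set in finite dimension has the same interior as its closure. Hence \emph{it suffices to show that $\Phi^\theta$ is interior to $\mc C$.}

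\emph{Step 3: controlling the suppliers.} We have $R^*:=(H_K+Y)/\beta=(\Gamma_K-\alpha R)/\beta>R$. Fix $R'\in(R,R^*)$. We claim that, for large $L$ and any two signs $\varsigma_0,\varsigma_1$, the entries of $q$ in layers $2,\dots,L-1$ can be fixed so that
\begin{equation}\label{read}
\varsigma_{\mathsf c}\,g_j\ge R'\qquad\text{for every sector $j$ of layer $1$ and color $\mathsf c$},
\end{equation}
whatever the entries in layers $0$ and $1$.

In each of these layers $\ell$, make $q^s$ much larger at the two sectors $(\ell,\mathsf c,K,\varsigma_{\mathsf c})$ than elsewhere. A sector $j$ of layer $\ell-1$ and color $\mathsf c$ buys from only one of the two, namely the one $j'$ of its own color. By \eqref{i2},
\[
\varsigma_{\mathsf c}g_j\ge H_K+Y+\alpha\varsigma_{\mathsf c}g_{j'}-\nu,
\]
with $\nu>0$ as small as we wish. Iterating gives $\varsigma_{\mathsf c}g_j\ge R^*-O(\alpha^{L-2})-\nu/\beta$ in layer $1$, which proves the claim.

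\emph{Step 4: link coordinates.} Fix a sector $k$. By rotating the layers, assume that it is in layer $0$. Use the states of Step 3, fix the entries of layer $1$, and put $q_k=T$ and all other entries of layer $0$ equal to one. Each bank coordinate is at most a constant times the minimum of its sector's $\tau$ and $\eps$. So all coordinates of $\Phi$ stay bounded as $T\to\infty$, except those of the links into $k$. The entries of layer $1$ can produce any positive probability vector $S_{\cdot k}$. Taking limits along subsequences, for every probability vector $S_{\cdot k}$ and all signs $\varsigma_0,\varsigma_1$ we obtain an element
\[
\big(S_{jk},\ S_{jk}(e^{\Psi_{jk}/\sigma}-1)\big)_j
\]
of $\mc C$ supported on the links into $k$. Here the $g_j$ satisfy \eqref{read} and $g_k$ is given by \eqref{i2}. These elements do not depend on $b$ or $p$.

Let $j$ have level $0$ and sign $\varsigma$, and take $S_{jk}=1$. Then $g_k=h_{jk}+u_j$, and
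\[
\Psi_{jk}=\sigma(\alpha u_j-\beta h_{jk})=\sigma\alpha^2(g_j-\varsigma R).
\]
By \eqref{read}, this can be made positive or negative.

Let $j$ have level $i\ge1$, and let $\iota=\pm1$. Choose $\varsigma'$ with $\iota\lambda\varsigma'=|\lambda|$, and let $j'$ be the supplier of level $i-1$ and sign $\varsigma'$. As $j$ and $j'$ have different colors, \eqref{read} allows $\varsigma'g_{j'}\ge R'$ and $\iota\sgn(\sigma-1)g_j\ge R'$ at the same time. Take $S_{jk}=\nu$ and $S_{j'k}=1-\nu$. Then $\varsigma'g_k\ge\Gamma_{i-1}-O(\nu)$. Since $|h_{jk}-(\sigma-1)\chi_j|=|\lambda|\Gamma_{i-1}+\alpha\delta R$, for small $\nu>0$ we get
\[
\iota\Psi_{jk}\ge\alpha\delta(R'-R)-O(\nu)>0 .
\]

Thus each supplier $j$ has two elements of $\mc C$ that are supported on its link to $k$ and on links of lower level. On the link of $j$, their coordinates have signs $(+,+)$ and $(+,-)$.

We now construct $b_k$ by induction on the level. At stage $i$ it is positive on levels up to $i$, zero on higher levels, and satisfies \eqref{sum}. Moreover, $(b_{jk},0)_j$ is interior to the section of $\mc C$ by the coordinates of those levels. At stage $0$, \eqref{sum} has a unique positive solution because $H_0>\mu N$, and interiority follows from the four elements of level $0$.

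To pass to stage $i$, give the two new suppliers a small weight $\nu'$. Restore \eqref{sum} by changing the weights of level $0$ by $O(\nu')$. Take any point of the new coordinate subspace close enough to the new target. Its coordinates of level $i$ are matched by a positive combination of the four new elements, with coefficients $O(\nu')$. The remainder is supported on lower levels and is within $O(\nu')$ of the previous target, so it lies in $\mc C$. This completes the induction.

Do this for every $k$. Then $\mc C$ contains all vectors with zero bank coordinates whose link coordinates are close to $(b,0)$. With $p=\mathbf 1$, this proves necessity in part (i).

\emph{Step 5: bank coordinates.} Let $p_j=P$ at level $K+1$ and $p_j=1$ at the other levels. Fix $k$, again in layer $0$, and $\iota=\pm1$. Let $j'$ be its supplier of level $K$ and sign $\iota$, and $j$ its supplier of level $K+1$ and sign $-\iota$. Their colors differ, so \eqref{read} allows $\iota g_{j'}\ge R'$ and $-\iota g_j\ge R'$.

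Set layer $1$ equal to $T\xi$, with $\xi$ chosen as follows. First, make $b_{jk}\xi_j$ much larger than the corresponding product for the other supplier of level $K+1$. Next, choose $\xi_{j'}$ so that $S_{j'k}$ is close to one. Finally, take $P$ so large that, for large $T$, the term of $j$ accounts for almost all of $\eps_k$. One value of $P$ works for all the finitely many pairs $(k,\iota)$.

Up to an error that is as small as we wish, and for any value of $q_k$,
\begin{align*}
\iota\Big(\log\frac{\tau_k'}{\tau_k}-\log\frac{\eps_k'}{\eps_k}\Big)
&\approx\iota\big(\alpha(h_{j'k}+u_{j'})-h_{jk}-\alpha g_j+\mu m_j\big)\\
&\ge\alpha\Gamma_K+H_{K+1}+\alpha R+\mu N\ \ge\ (\mc M\mathbf v)_3\ >\ X .
\end{align*}
Put $\rho=\Lambda\tau_k/\eps_k$ and $\rho'=\Lambda_k'\tau_k'/\eps_k'$. Since $|f_k|=X$, we have $\iota\log(\rho'/\rho)\ge c$ for some $c>0$ independent of $T$ and $q_k$. Choose $q_k$, of order $T$, so that $\rho=e^{-\iota c/2}$, and put the other entries of layer $0$ equal to one.

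The bank coordinates of $k$ are
\[
\eps_k[\min\{\rho,\Lambda\}-1]_+\qquad\text{and}\qquad\eps_k'[\min\{\rho',\Lambda_k'\}-1]_+ .
\]
For $\iota=1$, the first is zero and the second has exact order $T$. For $\iota=-1$, the roles are reversed. All other bank coordinates are bounded, because $\eps$ is bounded in layer $1$ and $\tau$ is bounded at all remaining sectors. The link coordinates are $O(T)$.

So, for each bank coordinate, $\mc C$ contains a vector that equals one in that coordinate and zero in the other bank coordinates. Let $\theta>0$ be small, and take any point close enough to $\Phi^\theta$. Subtract the positive combination of these vectors that cancels its bank coordinates. The link coordinates change by $O(\theta)$, so the result lies in $\mc C$ by Step 4. Hence $\Phi^\theta$ is interior to $\mc C$.\qed

\subsection{Proof of Proposition \ref{pr:small}}
Take two solutions and use the notation of \eqref{i1}--\eqref{i3}. Let $Q=\max_k\|u_k\|_\infty$, and let $\osc$ denote essential oscillation over states. Constants $C$ depend only on $(\alpha,\sigma)$.

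By \eqref{r2}, $|m_k|\le Q$. Zero lies between the extremes of $\alpha g_k-\mu m_k$, whose oscillation is at most $2Q$. Hence $|g_k|\le CQ$. Zero also lies between the extremes of $\Psi_{jk}$, so $|h_{jk}|\le CQ$.

By \eqref{foc}, $\osc\log q_k\le\varrho/\beta$. So the weights $S_{jk}$ and $a_{jk}\tau_j/\eps_k$ vary between states by factors in $[e^{-C\varrho},e^{C\varrho}]$. Multiplying the weights $S_j$ of a power mean of numbers $e^{w_j}$ by $e^{c_j}$, and renormalizing, changes its logarithm by at most $\max_j|c_j|\max_j|w_j|$. Indeed, the mixed derivative of $(r,s)\mapsto\log\sum_jS_je^{rc_j+sw_j}$ is a covariance of $c$ and $w$.

Applying this to \eqref{i2} gives $\max_k\osc g_k\le\alpha\max_k\osc g_k+C\varrho Q$. Hence $\osc\log(\tau_k'/\tau_k)\le C\varrho Q$. Applying it to $\eps_k'/\eps_k$, which is a weighted average of $1$ and the numbers $e^{h_{jk}-\mu m_k}\tau_j'/\tau_j$, gives $\osc\log(\eps_k'/\eps_k)\le C\varrho Q$.

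The variables $\tau_k,\tau_k',\eps_k,\eps_k'$ have mean one, so both logarithms are bounded by their oscillations. Lemma \ref{bank}(ii) gives $|f_k|\le C\varrho Q$. Finally, $u_k=\log(\tau_k'/\tau_k)+\alpha m_k+f_k$, so $Q\le(\alpha+C\varrho)Q$. For small $\varrho$ we get $Q=0$. Then $m$, $f$ and $h$ vanish, and the solutions coincide.\qed

\end{document}
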